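\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\SL}{\operatorname{SL}}
\begin{document}

\title{On the number of type III$_1$ factors with a given continuous core.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every cardinal $2\le\kappa\le\aleph_0$ we construct a full factor of type II$_\infty$ which is the continuous core of exactly $\kappa$ factors of type III$_1$. This settles, for all countable cardinals, the problem of Chakraborty and Novac of prescribing the number of trace-scaling flows on a full factor. The proof uses solidity to recognize an abelian subalgebra of the core from its non-amenable commutant.
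\end{abstract}
\maketitle

In \cite{Ta} Takesaki attached to each factor of type III$_1$ a factor $M$ of type II$_\infty$, its continuous core, together with a flow $\theta$ on $M$ satisfying $\Tr\circ\theta_t=e^{-t}\Tr$.\footnote{All von Neumann algebras have separable predual, all measure spaces are standard and $\sigma$-finite, and null sets are ignored.} Every such \emph{trace-scaling flow} comes from a type III$_1$ factor, namely $M\rtimes_\theta\R$. Two flows give isomorphic factors precisely when they are cocycle conjugate \cite{Ta,CT}. Write $f(M)$ for the number of cocycle conjugacy classes of trace-scaling flows on $M$. Thus $f(M)$ counts the type III$_1$ factors whose core is $M$.

Three values of $f(M)$ are known to occur. Popa and Vaes \cite{PVb} showed that $f(M)$ can be $0$ even if the finite corners of $M$ have fundamental group $\R^*_+$. By Haagerup's theorem \cite{Ha}, $f(M)=1$ for the hyperfinite factor. Chakraborty and Novac \cite{CN} recently raised the problem of finding full factors with a prescribed value of $f(M)$. They obtained the values $1$ and $2^{\aleph_0}$, using among others factors constructed in \cite{De,Ch}. They also proved that these are the only non-zero values when $M$ is full and $\Out(M)$ is locally compact. To our knowledge, no factor with $1<f(M)<2^{\aleph_0}$ was known, full or not.

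Our starting point is an idea of Shlyakhtenko \cite{Sh} (see also \cite{HSV}). He separated two free Araki-Woods factors by finding, in the core of one of them, a diffuse abelian subalgebra with non-amenable commutant. Ozawa's solidity theorem \cite{Oz} rules this out in the core of the other. In this note we place such a subalgebra in the core on purpose. A relative form of solidity shows that it is unique up to unitary conjugacy, and the flows on the core can then be classified by their action on it.

\begin{thm}\label{main}
For every cardinal $\kappa\in\{2,3,\dots,\aleph_0\}$ there is a full factor $M$ of type II$_\infty$ with $f(M)=\kappa$. In other words, up to isomorphism there are exactly $\kappa$ factors of type III$_1$ whose continuous core is $M$.
\end{thm}

Let $\Aut(Y)$ be the Polish group of nonsingular automorphisms of a measure space $(Y,\nu)$. Following Vaes \cite{Va}, a \emph{centralizer group} is the centralizer $G$ in $\Aut(Y)$ of a countable subgroup. We denote by $\Hom(\R,G)$ the space of continuous one-parameter subgroups of $G$, with the topology of pointwise convergence. Theorem \ref{main} comes from the following reduction.

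\begin{thm}\label{red}
Let $G$ be a centralizer group. There are a full II$_\infty$ factor $M$ and trace-scaling flows $\beta^s$ on $M$, indexed by $s\in\Hom(\R,G)$, such that:\\
(a) Every trace-scaling flow on $M$ is cocycle conjugate to some $\beta^s$.\\
(b) If $s$ and $s'$ are conjugate in $G$, then $\beta^s$ and $\beta^{s'}$ are conjugate.\\
(c) If $\beta^s$ and $\beta^{s'}$ are cocycle conjugate, then $s$ is carried to $s'$ by a homeomorphism of $\Hom(\R,G)$ which permutes the $G$-conjugacy classes.
\end{thm}

The scheme of reading the symmetries of a rigid factor from the centralizer of an infinite measure preserving action is due to Popa and Vaes \cite{PVa,PVb}. It was developed in \cite{De,Va}; see \cite{Ch,NV} for type III$_1$. A Polish group that maps onto $\R$ with no continuous splitting also underlies the example with $f(M)=0$ in \cite{PVb}. Below we let such a group rescale other flows. It merges a continuum of conjugacy classes into one, and it contributes no flow of its own.

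\begin{proof}[Proof of Theorem \ref{main}, assuming Theorem \ref{red}]
Consider the group
\[
L=\Big\{n\in\Z^{\mathbb N}:\sum_{j\ge1}2^{-j}|n_j|<\infty\Big\}
\]
and the homomorphism
\[
\chi:L\to\R^*,\qquad \chi(n)=(-1)^{n_1}\exp\Big(\sum_{j\ge2}2^{-j}n_j\Big).
\]
Let $\eta_j$ be the probability measure on $\Z$ proportional to $e^{-|k|/j^2}$, and let $\eta=\prod_j\eta_j$. The $\eta_j$-mean of $|k|$ is $O(j^2)$, so $\eta(L)=1$. Let $L_0\subset L$ be the subgroup of translations preserving the class of $\eta$. Since
\[
\big|\log\big(\eta_j(k-n_j)/\eta_j(k)\big)\big|\le|n_j|/j^2,
\]
every bounded sequence belongs to $L_0$. Binary expansions now show that $\chi(L_0)=\R^*$.

Give $Y_1=\R\times L$ the product of Lebesgue measure and $\eta$, and the group law $(v,n)(w,m)=(v+\chi(n)w,n+m)$. Let $\Lambda_0$ be the countable subgroup generated by the elements $(q,0)$, $q\in\Q$, and $(0,e_j)$, $j\ge1$, where the $e_j$ are the coordinate vectors. It acts by right translations, and the generators act as the nonsingular maps
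\[
(w,m)\mapsto(w+\chi(m)q,m),\qquad(w,m)\mapsto(w,m+e_j).
\]
A function invariant under the first family does not depend on $w$. If it is also invariant under the second, it is constant by the zero-one law. So the action is ergodic.

If $T\in\Aut(Y_1)$ commutes with $\Lambda_0$, then $y\mapsto T(y)y^{-1}$ is $\Lambda_0$-invariant, hence constant. The centralizer of $\Lambda_0$ is therefore the group of nonsingular left translations, which is $G_1=\R\rtimes_\chi L_0$.

Let $I$ be a set with $\kappa-1$ elements, countably infinite if $\kappa=\aleph_0$. Let $\Lambda_0$ act on $Y=Y_1\times I$ through the first coordinate. Its centralizer permutes the ergodic components, so it equals $G=G_1^I\rtimes\operatorname{Sym}(I)$. An element of $G$ has the form
\[
(w,m,i)\mapsto\big(v_i+\chi(n^{(i)})w,\ n^{(i)}+m,\ \pi(i)\big).
\]
Convergence in $\Aut(Y)$ implies convergence in measure. Hence each $\pi(i)$ and each integer $n^{(i)}_j$ is a locally constant function on $G$, and along a one-parameter subgroup we have $\pi=\id$ and $n^{(i)}=0$. The one-parameter subgroups are thus the translations of $w$ by $tv_i$, with $v\in\R^I$. This identifies $\Hom(\R,G)$ with $\R^I$ in the product topology.

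Conjugation by $G$ permutes the coordinates of $v$ and multiplies them by arbitrary non-zero reals. So the class of $v$ is determined by the cardinalities of its support and of the complement of its support. There are exactly $\kappa$ classes, and $f(M)\le\kappa$ by (a) and (b).

If the support of $v$ has $k<\infty$ elements, the closure of its class is the set of vectors with at most $k$ non-zero coordinates. This closure consists of exactly $k+1$ classes. A homeomorphism as in (c) must preserve this number. Different values of $k$ therefore give flows which are not cocycle conjugate, and $f(M)=\kappa$.
\end{proof}

It remains to prove Theorem \ref{red}. We fix $G$, the centralizer of $\Lambda_0\subset\Aut(Y)$, and first realize it by a better action. The next lemma is in the spirit of \cite{Va}, and rests on the classical description of the first chaos of a Poisson process by additivity. Recall that a nonsingular action is \emph{strongly ergodic} if every bounded sequence of functions which is asymptotically invariant in measure is asymptotically scalar in measure.

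\begin{lem}\label{poisson}
There is a probability measure preserving action of a countable group $\Lambda$ on a space $(\Omega,\zeta)$ whose centralizer is isomorphic to $G$ as a topological group. The action is strongly ergodic, and $\Lambda$ preserves no non-trivial countable partition of $\Omega$.
\end{lem}

\begin{proof}
Let $W=Y\times(0,\infty)$, with measure $m=\nu\times dr$. Each $T\in\Aut(Y)$ has the measure preserving Maharam lift
\[
\tilde T(y,r)=\Big(Ty,\ r\,\frac{d\nu\circ T}{d\nu}(y)^{-1}\Big).
\]
Let $(\Omega,\zeta)$ be the Poisson point process on $W\times\R$ with intensity $m\times da$. We use its chaos decomposition (see \cite{LP}),
\[
L^2(\Omega)=\bigoplus_{n\ge0}L^2_{\rm sym}\big((W\times\R)^n\big),
\]
and write $J(h)$ for the element of the first chaos with kernel $h$. Measure preserving automorphisms of $W\times\R$ act continuously on $\Omega$, compatibly with this decomposition.

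Let $\mathcal G$ be the Polish group of measure preserving automorphisms of $\R$. Choose a countable dense subgroup $\Sigma\subset\mathcal G$ containing a copy of $\F_2$ which acts freely with a fundamental domain. Let $\Lambda$ be generated by the following automorphisms of $W\times\R$:
\[
\tilde g\times\id\ \ (g\in\Lambda_0),\qquad \id\times\sigma\ \ (\sigma\in\Sigma),\qquad (y,r,a)\mapsto(y,qr,a/q)\ \ (q\in\Q_+^*).
\]
The representation of $\F_2$ on $L^2(\Omega)\ominus\mathbb C$ is contained in a multiple of the regular one. This gives a spectral gap, hence strong ergodicity. It also shows that finite index subgroups of $\F_2$ are ergodic. An atom of an invariant partition has a finite orbit, so such a partition is trivial.

The map $T\mapsto\tilde T\times\id$ is a continuous injective homomorphism from $G$ to the centralizer of $\Lambda$ in $\Aut(\Omega)$. By the open mapping theorem, it suffices to show that it is onto. Let $S$ commute with $\Lambda$. Then $S$ preserves $\zeta$, by ergodicity, and commutes with all of $\mathcal G$.

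For $E\subset\R$ of finite positive measure, let $\mathcal H_E\subset L^2(\Omega)$ consist of the vectors whose kernels are supported on the sets $(W\times E)^n$. These are exactly the vectors fixed by all $\sigma\in\mathcal G$ with $\sigma|_E=\id$, because such a $\sigma$ can be dissipative off $E$. Hence $S$ preserves $\mathcal H_E$.

Fix $B\subset W$ of finite measure and put $\xi_E=J(1_{B\times E})\circ S^{-1}\in\mathcal H_E$. This vector is centered and depends additively on $E$. So for every finite partition $E=\bigsqcup E_j$, its $n$-th kernel is supported on $\bigcup_j(W\times E_j)^n$. Refining the partition, we see that this kernel vanishes for $n\ge2$. The first kernel is invariant under the measure preserving automorphisms of $E$. Thus $\xi_E=J(h\otimes1_E)$ for some real $h\in L^2(W)$, and $h$ does not depend on $E$, by additivity.

The law of $\xi_E$ is infinitely divisible. Its L\'evy measure is $|E|\,h_*m$ restricted to $\R\setminus\{0\}$. On the other hand, $\xi_E$ is a centered Poisson variable with parameter $|E|\,m(B)$. It follows that $h=1_{B'}$ with $m(B')=m(B)$.

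The map $1_B\mapsto1_{B'}$ preserves inner products, and it is invertible by the same argument for $S^{-1}$. It is therefore induced by a measure preserving automorphism $T_1$ of $W$. The first chaos generates the $\sigma$-algebra of $\Omega$, so $S$ is induced by $T_1\times\id$.

Finally, $T_1$ commutes with the dilations $r\mapsto qr$, so it has the form $(y,r)\mapsto(Ty,c(y)r)$. Since it preserves $m$, it equals $\tilde T$. Since it commutes with $\Lambda_0$, we have $T\in G$.
\end{proof}

We next add a direction in which the measure can be scaled. By Breuillard and Gelander \cite{BG}, every dense subgroup of $\SL_3(\R)$ contains a dense free subgroup of rank two. Choose such a copy of $\F_2$ in $\SL_3(\Q)$. Since $\SL_3(\R)$ is simple, a non-trivial normal subgroup of a dense subgroup is again dense. In particular $F=[\F_2,\F_2]$ is a dense free group of infinite rank.

Choose a surjection $\rho:F\to\Lambda$ with non-trivial kernel $K$. Then $K$ is dense as well. Let $F$ act on
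\[
(X,\mu)=(\Omega\times\R^3,\ \zeta\times dv),\qquad g(z,v)=(\rho(g)z,gv).
\]
This action is essentially free and preserves the infinite measure $\mu$.

\begin{lem}\label{action}
(a) The action of $F$ on $X$ is strongly ergodic.\\
(b) Every equivariant measurable map from $X$ to a countable $F$-set is constant.\\
(c) The centralizer of $F$ in $\Aut(X)$ is $C=G\times\R^*$, where $G$ acts on $\Omega$ and $\R^*$ acts on $\R^3$ by scalars.
\end{lem}

\begin{proof}
(a) Boutonnet, Ioana and Salehi Golsefidy \cite[Theorem A]{BISG} proved that a dense subgroup of $\SL_3(\R)$ with algebraic entries acts on $\SL_3(\R)$ with local spectral gap, and hence strongly ergodically. So $K$ is strongly ergodic on the quotient $\R^3\setminus\{0\}$.

Fix a probability measure equivalent to $dv$, and use it to define $\|\cdot\|_1$. For each $\varepsilon>0$ there are then a finite $K_0\subset K$ and $\delta>0$ with the following property: if $b\in L^\infty(\R^3)$ satisfies $\|b\|_\infty\le1$ and $\sum_{g\in K_0}\|g\cdot b-b\|_1<\delta$, then $\|b-\int b\|_1<\varepsilon$.

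Let $a_k\in L^\infty(X)$ be bounded and asymptotically $F$-invariant. Apply this property to the functions $a_k(z,\cdot)$. By Markov's inequality in the variable $z$, the sequence $a_k$ is asymptotically equal to a sequence in $L^\infty(\Omega)$. The latter is asymptotically $\Lambda$-invariant, hence asymptotically scalar.

(b) Let $E$ be a non-null level set. If $g\in K$ is close enough to $1$ in $\SL_3(\R)$, then $gE\cap E$ is not null, and so $gE=E$. The stabilizer of $E$ for the action of $\SL_3(\R)$ on the second coordinate is closed. It therefore contains a neighborhood of $1$, and is all of $\SL_3(\R)$. So the level sets come from a $\Lambda$-invariant partition of $\Omega$, which is trivial.

(c) Let $T$ commute with $F$. It preserves the algebra $L^\infty(\Omega)$ of $K$-invariant functions, so $T(z,v)=(T_0z,T_zv)$. Almost every $T_z$ commutes with $K$, hence with $\SL_3(\R)$. An equivariant map of the homogeneous space $\R^3\setminus\{0\}$ is multiplication by a scalar, say $c(z)$. Commutation with $F$ now gives $T_0\in G$, and shows that $c$ is $\Lambda$-invariant, hence constant.
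\end{proof}

We can now define the factor. By Ollivier and Wise \cite{OW}, there is a torsion-free hyperbolic group with a non-trivial normal subgroup $\Gamma_0$ such that $\Gamma_0$ has property (T) and the quotient is $\F_2$. Let $\Gamma$ be the preimage of $F\subset\F_2$. Since $F$ is free, $\Gamma=\Gamma_0\rtimes F$. Centralizers of non-trivial elements of $\Gamma$ are cyclic and $\Gamma_0$ is non-amenable. So every $g\ne1$ in $\Gamma$ has an infinite $\Gamma_0$-conjugacy class.

Let $\Gamma$ act on $A=L^\infty(X)$ through $F$, and put
\[
M_0=A\rtimes\Gamma,\qquad M=M_0\otimes B(\ell^2),\qquad N=L(\Gamma_0)\otimes B(\ell^2),\qquad Q=A\otimes N.
\]
Then $M=Q\rtimes F$. Viewing $Q$ as $L^\infty(X,N)$, we have $(u_gqu_g^*)(gx)=\alpha_g(q(x))$ for $g\in F$, where $\alpha_g=\Ad u_g|_N$.

The vectors of $L^2(M_0)$ fixed by conjugation by $\Gamma_0$ are those of $L^2(A)$. Together with the freeness of the action on $X$, this gives
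\[
N'\cap M=A,\qquad A'\cap M=Q.
\]
By ergodicity $M_0$ is a factor of type II$_\infty$, and so $M\cong M_0$.

The first equality also shows that $\alpha$ embeds $F$ into $O=\Out(N)$. We identify $F$ with its image. By Connes \cite{Co80}, the outer automorphism group and the fundamental group of the property (T) factor $L(\Gamma_0)$ are countable. Hence $O$ is countable, and the inner automorphisms form an open subgroup of $\Aut(N)$.

\begin{lem}\label{full}
The factor $M$ is full.
\end{lem}

\begin{proof}
By \cite{Co74} it suffices to show that every bounded centralizing sequence $x_k$ in $M_0$ is trivial. Such a sequence asymptotically commutes with each $u_g$ in the $*$-strong topology.

Let $p\in A$ be a projection of finite trace. It commutes with $\Gamma_0$, so the vectors $x_kp\in L^2(M_0)$ are almost invariant under conjugation by $\Gamma_0$. Property (T) gives $\|(x_k-E_A(x_k))p\|_2\to0$. The same holds for $x_k^*$, so $x_k-E_A(x_k)\to0$ $*$-strongly. The functions $E_A(x_k)$ are asymptotically $F$-invariant, and Lemma \ref{action}(a) applies.
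\end{proof}

The commutant of $A$ contains $L(\Gamma_0)$, and we now use solidity to show that this singles out $A$. We write $\prec$ for Popa's intertwining relation \cite{Po}, and need two results.

The first is the extension of Ozawa's theorem by Popa and Vaes \cite[Theorem 1.4]{PVc}. It applies to weakly amenable bi-exact groups, and so to $\Gamma$. For the trivial action it reads: \emph{if $P$ is a tracial von Neumann algebra and $B\subset P\otimes L(\Gamma)$ is amenable, then either $B\prec P\otimes1$, or the normalizer of $B$ is amenable relative to $P\otimes1$.} We pass to infinite measures by the comultiplication, as in \cite{HV}.

The second is due to Meesschaert and Vaes \cite[Lemma 2.4 and proof of Theorem 3.3]{MV}: \emph{if $A_0,B_0$ are quasi-regular abelian subalgebras of a II$_1$ factor $P$, each equal to the center of its relative commutant, and if $A_0\prec B_0$ and $B_0\prec A_0$, then there is a non-zero partial isometry $v\in P$ with $vv^*\in A_0'\cap P$, $v^*v\in B_0'\cap P$ and $A_0v=vB_0$.}

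\begin{lem}\label{solid}
(a) Let $p\in A$ be a non-zero projection of finite trace and $P=pM_0p$. If $B\subset P$ is abelian and $B'\cap P$ is non-amenable, then $B\prec Ap$ in $P$.\\
(b) For every $\theta\in\Aut(M)$ there is a unitary $u\in M$ with $u\theta(A)u^*=A$.
\end{lem}

\begin{proof}
(a) Define $\Phi:M_0\to M_0\otimes L(\Gamma)$ by $\Phi(au_g)=au_g\otimes u_g$. It embeds $P$ into $P\otimes L(\Gamma)$. Suppose that $B\not\prec Ap$. Then there are unitaries $b_k\in B$ with
\[
\|E_A(b_ku_g^*)\|_2=\|E_A(b_k\,pu_g^*p)\|_2\to0\qquad(g\in\Gamma).
\]
So all Fourier coefficients of $\Phi(b_k)$ over $P\otimes1$ tend to $0$, and $\Phi(B)\not\prec P\otimes1$.

By the theorem of Popa and Vaes, $D=\Phi(B'\cap P)$ is amenable relative to $P\otimes1$. This means that $P\otimes B(\ell^2\Gamma)$ has a $D$-central state extending the trace of $P\otimes L(\Gamma)$. In particular there is a conditional expectation of $P\otimes B(\ell^2\Gamma)$ onto $D$.

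The algebra generated by $\Phi(M_0)$ and $1\otimes\ell^\infty(\Gamma)$ contains the matrix units $u_{gh^{-1}}\otimes e_{g,h}$, and its corner under $1\otimes e_{1,1}$ is $A$. So it is of type I. Its corner under $p\otimes1$ lies between $D$ and $P\otimes B(\ell^2\Gamma)$. Hence $D$ is injective, a contradiction.

(b) Let $e_0\in B(\ell^2)$ be a minimal projection. Choose $U,V\subset X$ of finite positive measure such that $p=1_U\otimes e_0$ and $p'=1_V\otimes e_0$ satisfy $\Tr(\theta(p'))=\Tr(p)$. After an inner perturbation of $\theta$, we have $\theta(p')=p$.

The subalgebras $A_0=Ap$ and $B_0=\theta(Ap')$ of $pMp$ are abelian and quasi-regular. Their relative commutants are $pQp$ and $\theta(p'Qp')$, which are non-amenable and have centers $A_0$ and $B_0$. Applying (a) in $pMp$ and in $p'Mp'$, we get $B_0\prec A_0$ and $A_0\prec B_0$.

So there is a non-zero partial isometry $v$ with $vv^*=e\in pQp$, with $v^*v=\theta(e')$ for some $e'\in p'Qp'$, and with $Av=v\theta(A)$. Let $1_{U'}$ and $1_{V'}$ be the central supports of $e$ and $e'$ in $Q$. As $Q$ is properly infinite, it contains infinite sequences of partial isometries $w_i,w_i'$ with
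\[
w_i^*w_i=e,\qquad\sum w_iw_i^*=1_{U'},\qquad w_i'^*w_i'=e',\qquad\sum w_i'w_i'^*=1_{V'}.
\]
These commute with $A$. Therefore $v_1=\sum w_iv\theta(w_i')^*$ is a partial isometry from $\theta(1_{V'})$ to $1_{U'}$ which carries $\theta(A1_{V'})$ onto $A1_{U'}$.

The action of $F$ is ergodic and $\mu(U')<\infty=\mu(X)$. So $X$ is a disjoint union of infinitely many images of $U'$ under the full pseudogroup, and likewise for $V'$. If $a_j$ and $b_j$ are the corresponding partial isometries in $A\rtimes F$, then $u=\sum a_jv_1\theta(b_j)^*$ is the required unitary.
\end{proof}

An automorphism $\theta$ with $\theta(A)=A$ preserves $Q$, and disintegrates as
\[
\theta(q)(Tx)=\theta_x(q(x)),
\]
with $T\in\Aut(X)$ and a measurable field $\theta_x\in\Aut(N)$. Let $o(x)\in O$ be the class of $\theta_x$. Call $\theta$ \emph{standard of type $(T,o)$} if $o(x)=o$ is constant, $o$ normalizes $F$, and $TgT^{-1}=ogo^{-1}$ for all $g\in F$. The standard automorphisms form a group, on which the type is multiplicative.

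Let $\mathcal Z$ be the Polish group of $1$-cocycles $c:F\to\mathcal U(A)$, and let $\mathcal B$ be the subgroup of coboundaries. For $c\in\mathcal Z$ and $T\in C$, define a standard automorphism of type $(T,1)$ by
\[
\beta_{c,T}(q)(Tx)=q(x),\qquad\beta_{c,T}(u_g)=c_gu_g\qquad(q\in Q,\ g\in F).
\]
This is a continuous homomorphism $\mathcal Z\rtimes C\to\Aut(M)$. By Lemma \ref{full}, $\Out(M)$ is a Polish group.

\begin{lem}\label{out}
Every automorphism of $M$ is an inner perturbation of a standard one. The map $\beta$ identifies $(\mathcal Z/\mathcal B)\rtimes C$, as a topological group, with an open normal subgroup $H$ of $\Out(M)$. Conjugation by a standard automorphism of type $(T,o)$ acts on the quotient $C$ of $H$ as conjugation by $T$.
\end{lem}

\begin{proof}
By Lemma \ref{solid} we may assume that $\theta(A)=A$. Fix $g\in F$ and expand $\theta(u_g)=\sum_{h\in F}d_hu_h$, with $d_h\in Q$. Comparing the actions on $A$, we see that $d_h$ is supported on
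\[
E_h=\{T(gx):T(gx)=hT(x)\}.
\]
These sets are disjoint by freeness. So they partition $X$, and $d_h$ is a unitary of $Q1_{E_h}$. We obtain a map $\omega:F\times X\to F$ such that
\[
T(gx)=\omega(g,x)T(x),\qquad o(gx)\,g=\omega(g,x)\,o(x).
\]
The second identity comes from applying $\theta$ to $u_gqu_g^*$. The same argument for $\theta^{-1}$ shows that $T$ maps orbits onto orbits.

Thus $x\mapsto Fo(x)$ is an equivariant map to the countable set $F\backslash O$. By Lemma \ref{action}(b) it is constant, and its value is a fixed point. So $o(x)=h(x)o$ with $h(x)\in F$ and $oFo^{-1}\subset F$. Applying this to $\theta^{-1}$, we find that $Fo^{-1}h(x)^{-1}$ is a fixed point too. Hence $o^{-1}Fo\subset F$, and $o$ normalizes $F$.

Put $T'(x)=h(x)^{-1}T(x)$. Then $T'(gx)=(ogo^{-1})T'(x)$. By freeness, $T'$ maps the orbit of $x$ bijectively onto the orbit of $Tx$. So $T'\in\Aut(X)$, and $T'T^{-1}$ lies in the full group. It is implemented by the unitary
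\[
w=\sum_{k\in F}u_k^*\,1_{T(\{h=k\})},
\]
and $\Ad w\circ\theta$ is standard of type $(T',o)$.

Suppose now that $\theta$ is standard of type $(T,1)$, so that $T\in C$. Choose measurably unitaries implementing the $\theta_x$. After perturbing $\theta$ by a unitary of $Q$, we have $\theta_x=\id$. Then $\theta(u_g)u_g^*$ commutes with $N$ and so lies in $A$. This means that $\theta=\beta_{c,T}$ for some $c\in\mathcal Z$.

It follows that the image $H$ of $\beta$ in $\Out(M)$ is the image of the standard automorphisms with $o=1$. So $H$ is normal, and it has countable index because $O$ is countable. Being analytic, it is open by Pettis' theorem.

If $\beta_{c,T}=\Ad w$, then $w\in N'\cap M=A$, so $T=1$ and $c\in\mathcal B$. Conversely, coboundaries give inner automorphisms. Thus $\mathcal B$ is closed, and the open mapping theorem gives the topological identification. The last assertion holds because the type is multiplicative.
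\end{proof}

\begin{proof}[Proof of Theorem \ref{red}]
An element $(a,\lambda)$ of $C=G\times\R^*$ multiplies $\mu$ by $|\lambda|^3$, and $\beta_{c,(a,\lambda)}$ scales the trace by the same number. For $s\in\Hom(\R,G)$ put
\[
\hat s(t)=(s(t),e^{-t/3}),\qquad\beta^s_t=\beta_{1,\hat s(t)}.
\]
Then $\beta^s$ is a trace-scaling flow. The $\hat s$ are exactly the continuous one-parameter subgroups of $C$ which scale $\mu$ by $e^{-t}$. Assertion (b) is immediate.

For (c), suppose that $\beta^s$ and $\beta^{s'}$ are cocycle conjugate. Their images in $\Out(M)$ are then conjugate by a standard automorphism, of type $(T,o)$ say. Lemma \ref{out} gives $T\hat s(t)T^{-1}=\hat s'(t)$. Since $T$ normalizes $F$, conjugation by $T$ is a topological automorphism of $C$. By ergodicity $T$ multiplies $\mu$ by a constant, so this automorphism preserves the scaling factors. It therefore induces a homeomorphism of $\Hom(\R,G)$ which takes $s$ to $s'$ and permutes the conjugacy classes.

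We now prove (a). Let $\theta$ be a trace-scaling flow. Its image in $\Out(M)$ is connected, so it lies in $H$. Thus
\[
[\theta_t]=\gamma_t\,\hat s(t)
\]
for some $s\in\Hom(\R,G)$ and some continuous $1$-cocycle $\gamma:\R\to\mathcal Z/\mathcal B$, where $\R$ acts through $\hat s$.

We claim that $\gamma$ is a coboundary. We use Moore's measurable cohomology of Polish $\R$-modules \cite{Mo}. It has long exact sequences, its first group is computed by continuous cocycles, and it vanishes in positive degrees on the modules $L^0(\R,V)$ with the translation action. Also $H^n(\R,\T)=0$ for $n\ge2$; a proof is given in \cite[Section 2]{CN}.

Choose a point realization of the flow $s$ on $\Omega$, and put $X_0=\Omega\times S^2$. The map $(t,x)\mapsto\hat s(t)x$ is a nonsingular isomorphism from $\R\times X_0$ onto $X$. So $\mathcal U(A)\cong L^0(\R,L^0(X_0,\T))$ as an $\R$-module. Since $F$ is free and commutes with $\hat s$, we have $\mathcal Z\cong\mathcal U(A)^{\mathbb N}$, which is a module of the same form. By ergodicity, we have exact sequences of Polish modules
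\[
0\to\T\to\mathcal U(A)\to\mathcal B\to0,\qquad0\to\mathcal B\to\mathcal Z\to\mathcal Z/\mathcal B\to0.
\]
They give
\[
H^1(\R,\mathcal Z/\mathcal B)\cong H^2(\R,\mathcal B)\cong H^3(\R,\T)=0,
\]
which proves the claim.

After conjugating $\theta$ by some $\beta_{c,1}$, we may therefore assume that $[\theta_t]=[\beta^s_t]$ for all $t$. We finish as in \cite{CN}. Since $M$ is full, there is a Borel family of unitaries $w_t$ with $\theta_t=\Ad w_t\circ\beta^s_t$. Then $w_t\beta^s_t(w_{t'})w_{t+t'}^*$ is a scalar Borel $2$-cocycle. As $H^2(\R,\T)=0$, we can multiply the $w_t$ by scalars so that they form a Borel $1$-cocycle for $\beta^s$. Such a cocycle is continuous. Hence $\theta$ is cocycle conjugate to $\beta^s$.
\end{proof}

Together with the examples recalled at the beginning, Theorem \ref{main} shows that $f(M)$ takes every countable value, as well as $2^{\aleph_0}$. Only one other value is conceivable, and we do not decide whether it occurs. For any II$_\infty$ factor $M$, the trace-scaling flows form a Polish space. Every cocycle for such a flow is a coboundary \cite{CT}, so cocycle conjugacy is the orbit equivalence relation of a continuous action of $\Aut(M)$. By Burgess' theorem \cite{Bu}, either $f(M)\le\aleph_1$ or $f(M)=2^{\aleph_0}$. A factor with $f(M)=\aleph_1<2^{\aleph_0}$ would be a counterexample to the topological Vaught conjecture. Under that conjecture, or under the continuum hypothesis, the list of values is complete.

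\end{document}
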